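# Real Nakayashiki operators from parity and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mironov's theorem on smooth real commuting matrix differential operators attached to an abelian surface. No coefficient of any operator is computed. A parity argument at one point of the theta divisor shows that the operators are regular wherever two theta functions are nonzero. On the relevant real plane both functions are sums of positive terms. The same argument shows that the nonexistence assertion in Mironov's companion theorem on periodic operators is false. We prove the existence assertion of that theorem and a corrected nonexistence statement.

## 1. Setting and results

Let $\Omega$ be a symmetric $2\times2$ matrix with $\operatorname{Im}\Omega>0$. Put $\Lambda=\mathbb Z^2+\Omega\mathbb Z^2$ and $X=\mathbb C^2/\Lambda$. Write $\langle\,,\rangle$ for the standard bilinear form, $\varepsilon_1,\varepsilon_2$ for the standard basis, and $h=(\frac12,\frac12)$. The even function
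$$\theta(z)=\sum_{n\in\mathbb Z^2}e^{\pi i\langle\Omega n,n\rangle+2\pi i\langle n,z\rangle}$$
satisfies
$$\theta(z+\Omega m+m')=e^{-\pi i\langle\Omega m,m\rangle-2\pi i\langle m,z\rangle}\theta(z),\qquad m,m'\in\mathbb Z^2.\tag{1}$$
We assume throughout that its zero divisor $\Theta\subset X$ is nonsingular. Put $\theta_j=\partial_{z_j}\theta$ and $\zeta=\nabla\log\theta$. Let $\mathcal A$ be the ring of meromorphic functions on $X$ with poles only on $\Theta$.

Fix $c\in\mathbb C^2$. For $x\in\mathbb C^2$ and $n\ge1$, let $V_n(x)$ be the space of functions
$$F(z)\,\theta(z)^{-n}e^{-\langle x,\zeta(z)\rangle},\qquad F\text{ entire},\tag{2}$$
that are multiplied by $e^{-2\pi i\langle m,c\rangle}$ under $z\mapsto z+\Omega m+m'$. The *Baker–Akhiezer module* $M_c$ consists of the families of such functions, for any $n$, that depend holomorphically on $x$ near $0$. It is a module over $\mathcal A$ and over $\mathcal D=\mathcal O[\partial_{x_1},\partial_{x_2}]$, where $\mathcal O$ is the ring of holomorphic germs at $x=0$.

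If $\Phi=(\phi_1,\phi_2)^\top$ is a $\mathcal D$-basis of $M_c$, the equations
$$L(\lambda)\Phi=\lambda(z)\Phi,\qquad\lambda\in\mathcal A,$$
define a commutative ring of $2\times2$ matrix differential operators, the *Nakayashiki operators*. We write
$$\lambda_H=(\partial_{z_1}^2+\partial_{z_2}^2)\log\theta,\qquad H=L(\lambda_H).$$

### Previous results

Nakayashiki [N] proved that $M_c$ is free for $c\notin\Lambda$, in every dimension, using the Fourier–Mukai transform. Mironov [M1] gave an elementary proof in dimension two and computed generators of the ring of operators. The two main theorems of [M2] are as follows.

* **Theorem 1 of [M2]** asserts that there are no Nakayashiki operators with smooth real doubly periodic coefficients, but that there are some with singular real doubly periodic coefficients.
* **Theorem 2 of [M2]** gives smooth real Nakayashiki operators that commute with magnetic translations. It is Theorem A below.

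The only earlier proof of Theorem A that I know is the original one. It uses the freeness theorem, the explicit formulas and the generation lemma of [M1] (Propositions 1–3 and Lemma 9). It also uses three lemmas on the Abel map and the zeros of $\theta$ for a real hyperelliptic curve ([M2], Lemmas 2–4). Reality and smoothness are then checked on the formulas. The later papers [M3] and [CMN] treat freeness for other spectral varieties.

### Results

In both theorems below, $\Omega=iB$ with $B$ real. This includes the setting of [M2], namely Jacobians of genus two curves with real branch points. Let $e_j$ be the $j$th row of $B$, and define the magnetic translations
$$T_j\varphi(y)=e^{-2\pi y_j}\varphi(y+e_j).$$
A *magneto-Bloch function* is an eigenfunction whose components are eigenfunctions of $T_1$ and $T_2$. The sign in $T_j$ is the one used in the proof in [M2]. The opposite sign is printed in its introduction; Remark 3 covers that convention.

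**Theorem A.** *Let $c\in h+i\mathbb R^2$ and put $x=iy$. Then $M_c$ has a basis $\Phi$ with the following properties.*

1. *All $L(\lambda)$ have real-analytic coefficients on the whole plane $y\in\mathbb R^2$. The coefficients are real whenever $\lambda$ is real on $i\mathbb R^2$. Such $\lambda$ span $\mathcal A$ over $\mathbb C$ and include $\lambda_H$.*
2. *Every entry of every $L(\lambda)$ commutes with $T_1$ and $T_2$.*
3. *Each diagonal entry of $H$ is a Schrödinger operator*
$$(\partial_{y_1}-A_1)^2+(\partial_{y_2}-A_2)^2+u$$
*with $A_l(y+e_j)-A_l(y)=2\pi\delta_{lj}$ and $u(y+e_j)=u(y)$. In particular, its magnetic field is doubly periodic.*
4. *For every $E\in\mathbb C$, the set $C_E=\{z\in X\setminus\Theta:\lambda_H(z)=E\}$ is an algebraic curve, so its normalization has finite genus. It parametrizes the magneto-Bloch functions $\Phi(z,\cdot)$ of $H$ at energy $E$.*

**Theorem B.** *Consider the operators on the plane $x\in\mathbb R^2$.*

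1. *For $c=-\Omega h$ there is a basis in which $L(\lambda)$ has smooth, real, $\mathbb Z^2$-periodic coefficients for every $\lambda$ that is real on $\mathbb R^2$.*
2. *Let $c\in\mathbb R^2$. Let $\Phi$ be any basis whose components have poles of orders $1$ and $2$ on $\Theta$ and extend meromorphically in $x$ to a neighbourhood of $\mathbb R^2$. Then at least one of the three operators $L(\partial_{z_j}\partial_{z_l}\log\theta)$ has a coefficient that is unbounded on $\mathbb R^2$ near $x=-c$.*
3. *There are Nakayashiki operators with singular real doubly periodic coefficients.*

**What is new.** The first contribution is the proof of Theorem A in Sections 2 and 3. It uses no result of [N], [M1] or [M2]. Its only geometric input is the textbook fact that $\Theta$ is ample, hence connected, with $\Theta\cdot\Theta=2$ [GH, Ch. 2].

The second is the correction of Theorem 1 of [M2]. Its existence half is B(3). **Its nonexistence half is false as stated**, by B(1), and B(2) is a replacement. I make no claim about bases with higher-order poles when $c$ is real.

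Section 5 adds a converse to A(4) that is not proved in [M2]. The other proofs do not depend on it.

**Credit.** The functions (4), the dimension count and the cancellation of leading poles come from [M1]. The half-periods and the exponential twist in Section 3 come from [M2]. Deducing properties of operators from uniqueness is the standard Baker–Akhiezer method [K], and positivity of theta series is a familiar tool in finite-gap theory. The step that removes the computations is Lemma 1, which holds at *every* point of an explicit set.

## 2. The basis lemma

The numerator $F$ in (2) is $\mathbb Z^2$-periodic, and $F(z+\Omega m)$ is a nonzero constant times $e^{-2\pi in\langle m,z\rangle}F(z)$. So its Fourier coefficients are determined by those indexed by $\{0,\dots,n-1\}^2$, and $\dim V_n(x)\le n^2$. On families of the form (2), the derivative $\partial_{x_j}$ acts by
$$(F,\;n)\longmapsto(\theta\,\partial_{x_j}F-\theta_jF,\;n+1).\tag{3}$$

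A half-period $(\Omega m+m')/2$ is *odd* if $\langle m,m'\rangle$ is odd. By (1) and evenness, $\theta$ vanishes there. Take two odd half-periods $p,q$, distinct modulo $\Lambda$, and put $a=p-q$. Define
$$\psi_1=\frac{\theta(z+c+x)}{\theta(z)}\,e^{-\langle x,\zeta(z)\rangle},\qquad
\psi_2=\frac{\theta(z+c+x+a)\,\theta(z-a)}{\theta(z)^2}\,e^{-\langle x,\zeta(z)\rangle},\tag{4}$$
$$U=\{x\in\mathbb C^2:\ \theta(p+c+x)\,\theta(q+c+x)\ne0\}.$$
By (1), $\psi_k\in V_k(x)$. Denote its numerator by $F_k$.

**Lemma 1.** *For every $x\in U$ and $n\ge1$, the functions $\partial_x^\alpha\psi_k$ with $|\alpha|+k\le n$ form a basis of $V_n(x)$.*

*Proof.* There are $\binom{n+1}2+\binom n2=n^2$ of these functions, so it suffices to prove that they are independent.

By (1), $\theta_1$ and $\theta_2$ restrict on $\Theta$ to sections of its normal bundle, which has degree $\Theta\cdot\Theta=2$. They have no common zero, so the Gauss map $\gamma=(\theta_1:\theta_2):\Theta\to\mathbb P^1$ has degree two. It is invariant under $z\mapsto-z$, which fixes $p\in X$ and reverses the tangent line there. Hence the fibre of $\gamma$ through $p$ is $p$ counted twice. Factoring into linear forms gives:

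$(*)$ *For every nonzero homogeneous polynomial $P$, the restriction of $P(\nabla\theta)$ to $\Theta$ has finite even order at $p$.*

It also follows that $\gamma(q)\ne\gamma(p)$. The function $\theta(z-a)$ vanishes at $p$ with gradient $\nabla\theta(q)$, so its restriction to $\Theta$ has a simple zero there. Since $x\in U$ and $p+a\equiv q\pmod\Lambda$, the restrictions of $F_1$ and $F_2$ to $\Theta$ have orders $0$ and $1$ at $p$.

Suppose there is a nontrivial linear relation, and let $N$ be the largest value of $|\alpha|+k$ occurring in it. Multiply the relation by $\theta^Ne^{\langle x,\zeta\rangle}$ and restrict to $\Theta$. By (3),
$$P(\nabla\theta)F_1+Q(\nabla\theta)F_2=0\quad\text{on }\Theta,$$
where $P,Q$ are homogeneous and not both zero. If $P\neq0$, the first term has finite even order at $p$. If $Q\ne0$, the second has finite odd order. So the sum cannot vanish. ∎

By Leibniz's rule, the lemma remains true if each $\psi_k$ is multiplied by a nowhere vanishing entire function of $x$. Let $\Phi=(\phi_1,\phi_2)^\top$ be any pair obtained in this way. For $\xi\in\mathbb C^2$, write
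$$\lambda_\xi=\langle\xi,\partial_z\rangle^2\log\theta,\qquad D_\xi=\langle\xi,\partial_x\rangle.$$

**Corollary 2.** *Suppose that $0\in U$, and let $\Pi$ be $\mathbb R^2$ or $i\mathbb R^2$.*

* **(a)** *$\Phi$ is a basis of $M_c$. The coefficients of every $L(\lambda)$ are meromorphic on $\mathbb C^2$ and holomorphic on $U$.*
* **(b)** *Suppose $\lambda$ is real on $\Pi$, and $\Phi(z,x)$ is real for $z,x\in\Pi$ up to a nonzero scalar factor depending only on $z$. Then $L(\lambda)$ is real in the real coordinates of $\Pi$.*
* **(c)** *Let $T$ be a translation in $x$ followed by multiplication by a nowhere vanishing entire function. If $T\Phi=\mu(z)\Phi$, then $T$ commutes with every entry of every $L(\lambda)$.*
* **(d)** *The $(k,l)$ entry of $L(\lambda_\xi)+D_\xi^2\cdot\mathrm{Id}$ has order at most $k+1-l$.*

*Proof.* (a) Given $x_0\in U$, choose $n^2$ points $z$ off $\Theta$ at which the basis of $V_n(x_0)$ has an invertible matrix of values. The entries of this matrix are entire in $x$. By Cramer's rule, a holomorphic family in $V_n(x)$ has unique coordinates, holomorphic near $x_0$. They are meromorphic on $\mathbb C^2$ if the family is entire in $x$. Apply this to the elements of $M_c$ and to $\lambda\phi_k$.

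(b), (c) By Lemma 1, the equation $L\Phi=\lambda\Phi$ determines the coefficients of $L$ at each point of $U$. In case (b), the complex conjugate of $L(\lambda)$ satisfies this equation for $z\in\Pi$, hence for all $z$ by the identity theorem. In case (c), $TL(\lambda)T^{-1}$ satisfies it.

(d) By (3), $D_\xi^2$ multiplies the leading polar term by $\langle\xi,\nabla\theta\rangle^2/\theta^2$. The leading polar term of $\lambda_\xi$ is the negative of this. So $(\lambda_\xi+D_\xi^2)\phi_k\in V_{k+1}(x)$, and Lemma 1 applies. ∎

## 3. Proof of Theorem A

Take
$$p=h+\tfrac12\Omega\varepsilon_1,\qquad q=h+\tfrac12\Omega\varepsilon_2,\qquad
\Phi=\bigl(\psi_1,\ e^{\pi(y_2-y_1)}\psi_2\bigr)^\top,\qquad x=iy.$$

**Smoothness.** For $y\in\mathbb R^2$, the points $p+c+x$ and $q+c+x$ lie in $\mathbb Z^2+i\mathbb R^2$. For $t\in\mathbb R^2$,
$$\theta(it)=\sum_n e^{-\pi\langle Bn,n\rangle-2\pi\langle n,t\rangle}>0.$$
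Hence $i\mathbb R^2\subset U$, and Corollary 2(a) applies.

**Reality.** The series for $\theta$ has real terms on both $i\mathbb R^2$ and $h+i\mathbb R^2$. In particular, $\zeta$ is purely imaginary and $\lambda_H$ is real on $i\mathbb R^2$. Since $a\in i\mathbb R^2$, the vector $\Phi(z,x)$ is real for $z,x\in i\mathbb R^2$, and Corollary 2(b) applies.

The functions in $\mathcal A$ that are real on $i\mathbb R^2$ are the fixed points of the antilinear involution $\lambda\mapsto\overline{\lambda(-\bar z)}$. So they span $\mathcal A$. This proves part 1.

**Magnetic translations.** Replacing $y$ by $y+e_j$ adds $\Omega\varepsilon_j$ to $x$. By (1),
$$T_j\psi_1=\mu_j\psi_1,\qquad T_j\psi_2=e^{\pi(B_{j1}-B_{j2})}\mu_j\psi_2,$$
where
$$\mu_j(z)=\exp\bigl(\pi B_{jj}-2\pi i(z_j+c_j)-i\langle e_j,\zeta(z)\rangle\bigr).$$
The factor $e^{\pi(y_2-y_1)}$ cancels the extra constant, so $T_j\Phi=\mu_j\Phi$. Corollary 2(c) gives part 2.

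**The diagonal.** Since $-\Delta_x=\Delta_y$, Corollary 2(d) shows that $H_{kk}$ is $\Delta_y$ plus an operator of order at most one. It therefore has a unique expression $\sum_l(\partial_{y_l}-A_l)^2+u$, with $A_l$ and $u$ smooth and real. Now
$$T_jH_{kk}T_j^{-1}=\sum_l\bigl(\partial_{y_l}+2\pi\delta_{lj}-A_l(y+e_j)\bigr)^2+u(y+e_j).\tag{5}$$
This equals $H_{kk}$ by part 2. Comparing the two expressions gives part 3.

**Energy levels.** The function $\theta^2(\lambda_H-E)$ is a section of $\mathcal O_X(2\Theta)$. On $\Theta$ it equals $-\theta_1^2-\theta_2^2$, which is not identically zero by $(*)$. So $C_E$ is a projective curve with finitely many points removed.

For $z\in C_E$, the function $\Phi(z,\cdot)$ is nonzero, and changing the lift of $z$ to $\mathbb C^2$ only multiplies it by a constant. It satisfies $H\Phi=E\Phi$ and $T_j\Phi=\mu_j\Phi$. This proves part 4. ∎

**Remark 3.** Put $G(y)=e^{-\pi\langle B^{-1}y,y\rangle}$, so that $G(y+e_j)=e^{-2\pi y_j-\pi B_{jj}}G(y)$.

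The introduction of [M2] prints $T_j^*\varphi=e^{+2\pi y_j}\varphi(y+e_j)$. By the computation (5), commutation with $T_j^*$ forces the increments of $A_l$ to be $-2\pi\delta_{lj}$, so one of the two printed signs must be changed. The basis $G^2\Phi$ is an eigenvector of the $T_j^*$, and it gives Theorem A in this other convention.

The basis $G\Phi$ is an eigenvector of the ordinary translations by $e_1$ and $e_2$. Its operators are therefore smooth, real and doubly periodic in $y$. We next obtain such operators on the plane $x\in\mathbb R^2$, the setting of the proof of Theorem 1 in [M2].

## 4. Proof of Theorem B

Throughout this section, take
$$p=\Omega h+\tfrac12\varepsilon_1,\qquad q=\Omega h+\tfrac12\varepsilon_2,\qquad a=(\tfrac12,-\tfrac12).$$

### Part 1: smooth periodic operators

Let $c=-\Omega h$. For real $x$, the points $p+c+x$ and $q+c+x$ are real. By Poisson summation,
$$\theta(t)=(\det B)^{-1/2}\sum_ne^{-\pi\langle B^{-1}(t+n),\,t+n\rangle}>0\qquad(t\in\mathbb R^2).$$
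Hence $\mathbb R^2\subset U$. Completing the square gives
$$\chi(w):=e^{-2\pi i\langle h,w\rangle}\theta(w-\Omega h)
=e^{\pi\langle Bh,h\rangle}\sum_{k\in\mathbb Z^2+h}e^{-\pi\langle Bk,k\rangle+2\pi i\langle k,w\rangle}.$$
The symmetry $k\mapsto-k$ shows that $\chi$ is real on $\mathbb R^2$. Also $\chi(w+\varepsilon_j)=-\chi(w)$.

Take $\Phi=e^{-2\pi i\langle h,x\rangle}(\psi_1,\psi_2)^\top$. Since $\langle h,a\rangle=0$,
$$\Phi=e^{2\pi i\langle h,z\rangle}
\left(\frac{\chi(z+x)}{\theta(z)},\ \frac{\chi(z+x+a)\,\theta(z-a)}{\theta(z)^2}\right)^{\!\top}e^{-\langle x,\zeta(z)\rangle}.\tag{6}$$
Apart from the first factor, this is real for real $z$ and $x$. Moreover,
$$\Phi(z,x+\varepsilon_j)=-e^{-\zeta_j(z)}\Phi(z,x).$$
Parts (a), (b) and (c) of Corollary 2 give smoothness, reality and periodicity. ∎

The nonexistence argument in [M2] asserts that real operators satisfy $\overline{\Phi(z,x)}=\Phi(\bar z,x)$, and deduces that $c$ is real. This overlooks a possible factor depending on $z$, which in (6) is $e^{-4\pi i\langle h,\bar z\rangle}$. Our example is the analogue of the smooth Lamé potential, obtained by shifting $\wp$ by an imaginary half-period. It does not conflict with the nonexistence theorem of [FKT], which concerns scalar operators $-\Delta+u$.

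### Part 2: real $c$ forces a singularity

By Lemma 1 and Cramer's rule, $\phi_1=g\psi_1$ and $\phi_2=\tilde g\psi_2+K\psi_1$. Here $K$ is an operator of order at most one, and all coefficients are meromorphic in $x$. Neither $g$ nor $\tilde g$ vanishes identically, since $\phi_1,\phi_2$ are independent over $\mathcal D$. As in Corollary 2(d), the first row of $L(\lambda_\xi)\Phi=\lambda_\xi\Phi$ therefore reads
$$(\lambda_\xi+D_\xi^2)\phi_1=\langle b_\xi,\partial_x\phi_1\rangle+d_\xi\phi_1+w_\xi\phi_2.\tag{7}$$
Suppose the three operators have bounded coefficients on $\mathbb R^2$ near $-c$. Then each $b_\xi$ is bounded there.

Put $r=\zeta(z+c+x)-\zeta(z)$, so that $\partial_x\log\phi_1=\nabla\log g+r$. Divide (7) by $\phi_1$. For fixed generic $x$, we find that the function of $z$
$$S_\xi=\lambda_\xi(z)+\lambda_\xi(z+c+x)+2\langle\xi,\nabla\log g\rangle\langle\xi,r\rangle+\langle\xi,r\rangle^2-\langle b_\xi,r\rangle$$
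lies in the span of $1$ and $\phi_2/\phi_1$. So $1,S_\xi,S_{\xi'}$ are linearly dependent for all $\xi,\xi'$.

Let $x=-c+t\eta$ with $\eta\in\mathbb R^2$ generic, and let $t\to0$. Then $r/t\to\langle\eta,\partial_z\rangle\zeta$. Also $t\nabla\log g$ has a finite limit $v$: write $g$ as a quotient of power series at $-c$, whose lowest homogeneous parts do not vanish at a generic $\eta$. Hence, pointwise off $\Theta$,
$$S_\xi\to2R_\xi(\partial_z)\log\theta,\qquad
R_\xi(k)=\langle\xi,k\rangle\,\bigl\langle\xi+\langle\xi,v\rangle\eta,\ k\bigr\rangle.$$

Linear dependence survives pointwise limits. The double pole of $R_\xi(\partial_z)\log\theta$ has numerator $-R_\xi(\nabla\theta)$. So $(*)$ shows that any two of the quadratic forms $R_\xi$ are linearly dependent.

But whenever $\xi$ is not parallel to $\eta$, the form $R_\xi$ is nonzero and divisible by $\langle\xi,k\rangle$. A nonzero quadratic form cannot have infinitely many pairwise nonproportional linear factors. This is a contradiction. ∎

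### Part 3: singular periodic operators

Choose $c\in\mathbb R^2$ with $\theta(p+c)\theta(q+c)\ne0$, and take $\Phi=(\psi_1,\psi_2)^\top$. This vector is real for real $z$ and $x$, and $\Phi(z,x+\varepsilon_j)=e^{-\zeta_j(z)}\Phi(z,x)$. By Corollary 2, the operators $L(\lambda)$ with $\lambda$ real on $\mathbb R^2$ have real, $\mathbb Z^2$-periodic, meromorphic coefficients. By Part 2, some of them are singular at $x=-c$. ∎

## 5. Supplement: there are no other magneto-Bloch functions

Theorem A(4) is the finite-genus statement in the form proved in [M2]. Here is the converse.

**Proposition 4.** *In Theorem A, every magneto-Bloch function $\Psi$ of $H$ at energy $E$ is a finite linear combination of the functions $\Phi(z,\cdot)$ and their $z$-derivatives, taken at points of $C_E$.*

*Proof.* We may assume that both components of $\Psi$ have the same multipliers under $T_1,T_2$. Otherwise, by A(2), the vectors $(\Psi_1,0)^\top$ and $(0,\Psi_2)^\top$ are separately eigenfunctions.

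Let $W$ be the space of all solutions with this energy and these multipliers. By Corollary 2(d), the principal symbol of $H$ is triangular with the symbol of $\Delta_y$ on the diagonal. So $H$ is an elliptic operator with analytic coefficients on a vector bundle over the compact torus $\mathbb R^2/B\mathbb Z^2$. Hence $W$ is finite-dimensional and consists of real-analytic functions.

The ring $\mathcal A$ acts on $W$ through the $L(\lambda)$. The annihilator of $W$ has finite codimension and contains $\lambda_H-E$. Since $\Theta$ is ample, $X\setminus\Theta$ is a smooth affine variety with coordinate ring $\mathcal A$. By the Nullstellensatz, there are a finite set $Z\subset C_E$ and an integer $N$ such that the annihilator contains the ideal $J$ of functions vanishing to order at least $N$ on $Z$. Fix lifts of the points of $Z$ to $\mathbb C^2$.

Define a $\mathcal D$-linear map $\rho:M_c\to\mathcal O$ by $\rho(\phi_k)=\Psi_k$. It kills $JM_c$, because $\rho(\lambda\Phi)=L(\lambda)\Psi$. Let $\sigma:M_c\to\mathcal O^s$ be the $\mathcal D$-linear map that lists the $z$-derivatives of order less than $N$ at the points of $Z$. We show that $\rho$ factors through $\sigma$.

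For generic $b\in\mathbb C^2$, the functions
$$g_\pm=\theta\bigl(z+b\pm(c+x)\bigr)\,\theta(z-b)\,\theta(z)^{-2}e^{\mp\langle x,\zeta(z)\rangle}$$
have no zero on $Z$ at $x=0$. By (1), $g_+\in M_c$ and $g_-M_c\subset\mathcal O\otimes\mathcal A$. Elements of $\mathcal A$ have arbitrary finite jets on $Z$. So $\sigma$ is onto, already on $(\mathcal O\otimes\mathcal A)g_+$, and there is $w\in\mathcal O\otimes\mathcal A$ with $1-wg_+g_-\in\mathcal O\otimes J$. If $\sigma(f)=0$, then
$$f=(1-wg_+g_-)f+(wg_-f)\,g_+\in JM_c,$$
so $\rho(f)=0$.

Thus $\rho$ is $\sigma$ followed by a $\mathcal D$-linear map $\mathcal O^s\to\mathcal O$. Such a map has constant coefficients, since the $\partial_{x_j}$ kill the standard basis vectors. Applying this to $\phi_1$ and $\phi_2$ gives the required expression for $\Psi$ near $y=0$. It holds everywhere by analyticity. ∎

## References

[CMN] K. Cho, A. Mironov, A. Nakayashiki, *Baker–Akhiezer modules on the intersections of shifted theta divisors*, arXiv:1004.4051.

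[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *There is no two-dimensional analogue of Lamé's equation*, Math. Ann. 294 (1992), 295–324.

[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[K] I. M. Krichever, *Methods of algebraic geometry in the theory of nonlinear equations*, Uspekhi Mat. Nauk 32:6 (1977), 183–208.

[M1] A. E. Mironov, *Commutative rings of differential operators connected with two-dimensional Abelian varieties*, Siberian Math. J. 41 (2000), 1148–1161; arXiv:math/0110291.

[M2] A. E. Mironov, *Real commuting differential operators connected with two-dimensional Abelian varieties*, Siberian Math. J. 43 (2002), 97–113; arXiv:math-ph/0211005.

[M3] A. E. Mironov, *On a commutative ring of two variable differential operators with matrix coefficients*, arXiv:0804.0117.

[N] A. Nakayashiki, *Structure of Baker–Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems*, Duke Math. J. 62 (1991), 315–358.
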